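\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbf P}
\newcommand{\Ee}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak n}

\title{Polynomial volume growth in long-range percolation on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when long-range percolation on a finitely generated group has polynomial volume growth. The kernel is arbitrary, apart from being symmetric, summable and equal to one on a generating set. Growth is polynomial if and only if the group carries a quasi-norm of polynomial growth for which the expected number of edges longer than $r$ issued from a ball of radius $r$ stays bounded. For kernels with power-law tails along finitely many subgroups, we obtain the full phase diagram. In its subcritical phase, volumes and distances have explicit exponents given by a fixed point equation.
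\end{abstract}

\section{Introduction}

\subsection{Long-range percolation and graph distance}

Let $G$ be an infinite group with identity $o$, generated by a finite symmetric set $S\not\ni o$. A \emph{kernel} is a function $p:G\to[0,1]$ such that
$$p(o)=0,\qquad p(g)=p(g^{-1}),\qquad p=1\text{ on }S,\qquad p(G)<\infty,$$
where $p(A)=\sum_{g\in A}p(g)$. \emph{Long-range percolation} is the random graph on $G$ in which the pairs $\{x,xg\}$ are edges, independently, with probability $p(g)$. We call $g$ (or $g^{-1}$) the \emph{increment} of the edge. This graph is connected and locally finite, and its law is invariant under left translations. Write $D$ for its graph distance and $B(n)=\{x:D(o,x)\le n\}$. The problem solved in this article is the following.
\begin{center}
\emph{For which kernels does $|B(n)|$ grow at most polynomially?}
\end{center}
When $p$ vanishes outside $S$, Gromov's theorem \cite{Gr} gives the answer.

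Throughout, $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

Distances in long-range percolation have been studied since \cite{BB,CGS}, for $G=\Z^d$ and $p(x)\asymp|x|^{-s}$. They are polylogarithmic when $d<s<2d$ \cite{Bi1,Bi2} and linear when $s>2d$ \cite{Be}. For the self-similar kernel with $s=2d$, they are given by a power that is not explicit \cite{DS,Ba1}. Trapman \cite{Tr} located the threshold for exponential growth of balls. For polynomial growth, the best earlier result known to us is this one.

\begin{theo}[B\"aumler, see {\cite[Corollary 1.3]{Ba2}}]\label{th-Ba}
Let $G=\Z^d$. If $|x|^{2d}p(x)$ is bounded, then $\limsup_n\log|B(n)|/\log n<\infty$ almost surely. If $|x|^{2d}p(x)\to\infty$, then $\log|B(n)|/\log n\to\infty$ almost surely.
\end{theo}

The proof compares $p$ pointwise with the self-similar kernel. It leaves undecided every kernel for which $|x|^{2d}p(x)$ is unbounded but does not tend to infinity. These include lacunary kernels and the model with long edges parallel to the axes, whose connectivity is studied in \cite{SSV,FL}. On graphs of polynomial growth, the supercritical phase has recently been analyzed in \cite{MK1,MK2}, mainly for power laws in the graph distance.

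\subsection{Arbitrary kernels}

In general, the geometry in which $p$ should be measured depends on $p$. A \emph{quasi-norm} is a map $\|\cdot\|:G\to[0,\infty)$ with $\|o\|=0$, $\|g^{-1}\|=\|g\|$ and $\|gh\|\le A(\|g\|+\|h\|)$ for some constant $A\ge1$. Its volume function is $V(r)=|\{g:\|g\|\le r\}|$.

\begin{defin}
A quasi-norm is \emph{adapted} to $p$ if there is a constant $C$ such that, for all $r\ge1$,
\begin{equation}\label{adapted}
V(r)\le Cr^C\qquad\text{and}\qquad V(r)\sum_{\|g\|>r}p(g)\le C.
\end{equation}
\end{defin}

\begin{theo}\label{th-main}
For any infinite finitely generated group $G$ and any kernel $p$, the following properties are equivalent.
\begin{itemize}
\item[$(a)$] There is $C$ such that $\Ee|B(n)|\le Cn^C$ for all $n\ge1$.
\item[$(b)$] With positive probability, $\limsup_n\log|B(n)|/\log n<\infty$.
\item[$(c)$] There is $C$ such that $|\{g:\Ee D(o,g)\le n\}|\le Cn^C$ for all $n\ge1$.
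\item[$(d)$] There is a quasi-norm adapted to $p$.
\end{itemize}
When they hold, the event in $(b)$ has probability one.
\end{theo}

For instance, on $\Z^d$ the averaged bound $\sum_{|x|>r}p(x)\le Cr^{-d}$ implies polynomial growth. This applies to the kernel on $\Z$ with $p(\pm2^j)=2^{-j}$ and no other edges. The theorem also shows that polynomial growth is unaffected when $p$ is replaced by a comparable kernel.

\subsection{Long edges along subgroups}

The adapted geometry can be computed when the long edges follow subgroups and have power-law tails. The general statement is Theorem \ref{th-sub}. Here is its simplest case.

\begin{theo}\label{th-axes}
Let $G=\Z^d$ and $S=\{\pm e_1,\dots,\pm e_d\}$. Let $1\le k\le d$ and $\alpha_1,\dots,\alpha_k>0$. Assume that $p(te_i)\asymp|t|^{-1-\alpha_i}$ for $i\le k$ and $|t|\ge2$, and that there are no other edges outside $S$. Set $\gamma=\sum_{i\le k}1/\alpha_i$.
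\begin{itemize}
\item[$(1)$] If $\gamma<1$, let $Q$ be the unique solution of
$$Q=\sum_{i=1}^dw_i,\qquad w_i=\max\{1,Q/\alpha_i\}\ \ (i\le k),\qquad w_i=1\ \ (i>k).$$
Then $\log|B(n)|/\log n\to Q$ almost surely. If no $\alpha_i$ equals $Q$, then $\Ee|B(n)|\asymp n^Q$, and the ratios $D(0,x)/\max_i|x_i|^{1/w_i}$, $x\ne0$, and their inverses are tight.
\item[$(2)$] If $\gamma=1$ and $k=d$, the growth is polynomial.
\item[$(3)$] If $\gamma=1$ and $k<d$, then almost surely $\log|B(n)|\asymp(\log n)^2$ for large $n$.
\item[$(4)$] If $\gamma>1$, then almost surely $n^c\le\log|B(n)|\le n^{1-c}$ for large $n$.
\end{itemize}
\end{theo}

Take $d=2$, $k=1$ and $1<\alpha<2$. Then $D(0,x)$ has order $|x_1|^{\alpha-1}+|x_2|$ and $\Ee|B(n)|\asymp n^{\alpha/(\alpha-1)}$. So every real growth exponent larger than $2$ occurs, and the Euclidean norm does not suffice in Theorem \ref{th-main}.

Regimes resembling (1) and (3) were found by Chatterjee and Dey \cite{CD} for isotropic long-range first-passage percolation. There, time plays the part of a direction without long edges. We do not identify the exponents in cases (2) and (4).

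\subsection{Guide to the reader}

Section \ref{sec-geom} introduces the geometries we use and states Theorem \ref{th-sub}. Section \ref{sec-up} proves all the upper bounds on volume, by an induction on scales for a Laplace transform. Section \ref{sec-nec} builds an adapted quasi-norm from the sole assumption of polynomial growth and completes the proof of Theorem \ref{th-main}. Section \ref{sec-low} proves the lower bounds in Theorem \ref{th-sub} and ends with examples, from which Theorem \ref{th-axes} follows.

\section{Geometries for long-range percolation}\label{sec-geom}

\subsection{Quasi-norms and chains}

Call a finite symmetric set containing $S\cup\{o\}$ a \emph{neighborhood}.

\begin{defin}
An \emph{adapted chain} is a sequence of neighborhoods $(P_t)_{t\ge0}$ such that, for some $C$ and all $t$,
\begin{equation}\label{chain}
P_t^2\subset P_{t+1},\qquad |P_t|\le C^{t+1},\qquad |P_t|\,p(G\setminus P_t)\le C.
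\end{equation}
\end{defin}

An adapted chain exists if and only if an adapted quasi-norm exists. Indeed, given the quasi-norm, take the balls of radii $r_0(2A)^t$ with $r_0$ large. Given the chain, set $\|g\|=\min\{2^t:g\in P_t\}$ for $g\ne o$.

We need two elementary facts. The second is the classical Birkhoff--Kakutani argument.

\begin{lem}\label{lem-elem}
\begin{itemize}
\item[$(a)$] For every neighborhood $P$ and integer $R\ge1$, $|P^R|\ge R|P|/3$.
\item[$(b)$] Let $(E_s)_{s\ge0}$ be neighborhoods with $E_s^3\subset E_{s+1}$. If $g_i\in E_{s_i}$ with $s_i\le t$, and $w=\sum_i2^{s_i-t}$, then $g_1\cdots g_n\in E_t^{2\lfloor w\rfloor+2}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $o=g_0,g_1,\dots,g_R$ be a geodesic in the Cayley graph of $P$. The sets $g_{3j}P$, $0\le3j<R$, are disjoint subsets of $P^R$.

(b) We first show, by induction on $t$, that the product lies in $E_t$ when $w<1$. For $t=0$ the product is empty. For $t\ge1$, remove the first factor at which the partial sums reach $w/2$. This factor lies in $E_{t-1}$. The blocks on either side of it have sums less than $1/2$, so they lie in $E_{t-1}$ too. For general $w$, cut the product into at most $\lfloor w\rfloor+1$ consecutive blocks, each having sum less than $1$ once its last factor is removed.
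\end{proof}

\subsection{Weighted progressions and volume counting}\label{sec-prog}

In this subsection $G$ has polynomial growth. Let $H_1,\dots,H_k$ be infinite subgroups, with word lengths $|\cdot|_i$ and growth degrees $d_i$, and let $\alpha_i>0$. We consider kernels such that
\begin{equation}\label{kernel}
p(g)\asymp\sum_{i=1}^k\mathbf 1_{H_i}(g)\,|g|_i^{-d_i-\alpha_i},\qquad g\notin S\cup\{o\}.
\end{equation}

By Gromov's theorem, $G$ has a torsion-free nilpotent normal subgroup $N$ of finite index. Fix a set $U\ni o$ of coset representatives, and finite symmetric generating sets $S_i$ of $N_i=N\cap H_i$. Since $N_i$ has finite index in $H_i$, it has growth degree $d_i$, and $|\cdot|_{S_i}\asymp|\cdot|_i$ on $N_i$. As in \cite[Section 3.3]{CKSWZ}, set
$$\Xi_i=\bigcup_{u\in U}uS_iu^{-1},\qquad 1\le i\le k.$$
Let $\Xi_0$ be a finite symmetric generating set of $N$ that contains all the $\Xi_i$. A \emph{letter of type $i$} is an element of $\Xi_i$ carrying the label $i$.

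Let $\nn$ be the rational Mal'cev Lie algebra of $N$. To a sequence of letters $I=(x_1,\dots,x_j)$, with $j$ at most the class of $N$, attach the bracket
$$X_I=[\log x_1,[\log x_2,\dots,[\log x_{j-1},\log x_j]\cdots]].$$

\begin{defin}
A \emph{frame} is a list of such sequences whose brackets form a basis of $\nn$. Its \emph{weight} is $m=(m_0,\dots,m_k)$, where $m_i$ is the total number of letters of type $i$ that it uses. Let $\mathcal M$ be the finite set of weights of frames. Set
$$\gamma(m)=\sum_{i=1}^k\frac{m_i}{\alpha_i},\qquad \gamma=\max_{m\in\mathcal M}\gamma(m),\qquad W(n,v)=\max_{m\in\mathcal M}n^{m_0}v^{\gamma(m)},$$
and $\bar m=\max_{m\in\mathcal M}\sum_im_i$.
\end{defin}

For $L\in[1,\infty)^{k+1}$, let $\Pi(L)\subset N$ be the set of values of words with at most $L_i$ letters of type $i$ for each $i$. Write $L^m=\prod_iL_i^{m_i}$. Part (b) of the next proposition is a weighted Bass--Guivarc'h formula, as in \cite[Theorem 3.2]{SCZ}. We prove it because we need constants that are uniform in $L$.

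\begin{pro}\label{pro-vol}
There are constants $\ell,n_*,c,C$, independent of $L$, with the following properties.
\begin{itemize}
\item[$(a)$] Every element of $\Pi(L)$ is a product of at most $\ell$ powers $x^z$ with $x\in\Xi_i$ and $|z|\le L_i$.
\item[$(b)$] We have $|\Pi(L)|\le C\max_{\mathcal M}L^m$. If $\min_iL_i\ge n_*$, then $|\Pi(L)|\ge c\max_{\mathcal M}L^m$.
\end{itemize}
\end{pro}

\begin{proof}
Part (a) follows from \cite[Proposition C.1]{To}. That result states that, in a nilpotent group of class $s$, a word in $x_1,\dots,x_r$ using each $x_j^{\pm1}$ at most $L_j$ times equals a product of $r^{O_s(1)}$ elements of the form $x_1^{z_1}\cdots x_r^{z_r}$ with $|z_j|\le L_j$.

For (b), let $L^I$ be the product of the numbers $L_i$ over the letters of $I$, according to their types. List the sequences by decreasing $L^I$, putting longer sequences first in case of a tie. Keep those whose bracket is linearly independent of the earlier ones. This greedy choice gives a frame $I_1,\dots,I_r$ with $\prod_aL^{I_a}=\max_{\mathcal M}L^m$. Write $X_a=X_{I_a}$.

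Let $g\in\Pi(L)$. By (a) and the Baker--Campbell--Hausdorff formula, $\log g=\sum_Ic_IX_I$, where the $c_I$ are rationals with bounded denominators and $|c_I|\le CL^I$. Each $X_I$ is a combination of those $X_a$ for which $L^{I_a}\ge L^I$, with coefficients in a fixed finite set of rationals. So the $a$-th coordinate of $\log g$ takes at most $CL^{I_a}$ values. This proves the upper bound.

Let $\nn_a$ be the span of $X_1,\dots,X_a$. Any iterated bracket that uses all the letters of $I_a$ and at least one more is a combination of brackets that precede $X_a$ in our list. Hence it lies in $\nn_{a-1}$. In particular, the $\nn_a$ are ideals. Moreover, if $I_a=(x_1,\dots,x_j)$, then
$$\log\,[x_1^{z_1},[x_2^{z_2},\dots,x_j^{z_j}]\cdots]\equiv z_1\cdots z_jX_a\pmod{\nn_{a-1}}.$$
By mixed radix expansion, every integer $0\le z<2^{-j}L^{I_a}$ is a sum of $j$ products $z_1\cdots z_j$ in which each factor is bounded by the corresponding $L_i$. So there is $g_{a,z}\in\Pi(CL)$ with $\log g_{a,z}\equiv zX_a$ modulo $\nn_{a-1}$.

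The products $g_{1,z_1}\cdots g_{r,z_r}$ are distinct: read off $z_r$ modulo $\nn_{r-1}$, cancel the last factor, and continue. Thus $|\Pi(C'L)|\ge c\max_{\mathcal M}L^m$ for some $C'\ge1$. Take $n_*=C'$ and apply this to $L/C'$.
\end{proof}

For $n,v\ge1$, put
$$L(n,v)=(n,\;n\vee v^{1/\alpha_1},\dots,\;n\vee v^{1/\alpha_k}),\qquad \Pi(n,v)=\Pi(L(n,v)).$$
Every letter can be relabelled as a letter of type $0$. Therefore
\begin{equation}\label{relabel}
\max_{\mathcal M}L(n,v)^m=W(n,v).
\end{equation}
The next lemma is the rewriting procedure of \cite[Section 3.3]{CKSWZ}.

\begin{lem}\label{lem-path}
Consider a path from $o$ with at most $j$ edges. Assign each of its increments $y\notin S$ to an index $i$ with $y\in H_i$, and let $\Sigma_i$ be the sum of $|y|_i$ over the increments assigned to $i$. The endpoint lies in $\Pi(L)U$ whenever $L_0\ge Cj$ and $L_i\ge C\Sigma_i$ for $1\le i\le k$.
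\end{lem}

\begin{proof}
Let $y_a$ be the $a$-th increment, and let $u_a\in U$ represent the coset of the $a$-th vertex. Up to a final factor in $U$, the endpoint is $\prod_au_{a-1}y_au_a^{-1}$. If $y_a\in S$, the corresponding factor lies in a fixed finite subset of $N$. If $y_a$ is assigned to $i$, write $y_a=hz$ with $h\in N_i$, $|h|_{S_i}\le C|y_a|_i$, and $z$ in a fixed finite set. The factor is then $(u_{a-1}hu_{a-1}^{-1})(u_{a-1}zu_a^{-1})$. This is a word of length at most $C|y_a|_i$ in $\Xi_i$, followed by an element of a fixed finite subset of $N$.
\end{proof}

\begin{theo}\label{th-sub}
Let $G$ have polynomial growth and let $p$ satisfy \eqref{kernel}.
\begin{itemize}
\item[$(1)$] Assume $\gamma<1$. Set
$$Q=\max_{m\in\mathcal M}\frac{m_0}{1-\gamma(m)},\qquad\mathcal K(n)=\Pi(n,n^Q)U.$$
Then $cn^Q\le\Ee|B(n)|\le Cn^Q(\log n)^C$ for $n\ge2$, and $\log|B(n)|/\log n\to Q$ almost surely. If no $\alpha_i$ equals $Q$, then $\Ee|B(n)|\asymp n^Q$ and
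\begin{equation}\label{sandwich}
\lim_{K\to\infty}\ \inf_{n\ge K}\ \Pp\big(\mathcal K(n/K)\subset B(n)\subset\mathcal K(Kn)\big)=1.
\end{equation}
\item[$(2)$] If $\gamma=1$ and $m_0=0$ for every $m\in\mathcal M$ with $\gamma(m)=1$, then $\Ee|B(n)|\le Cn^C$.
\item[$(3)$] If $\gamma=1$ and $m_0\ge1$ for some $m\in\mathcal M$ with $\gamma(m)=1$, then almost surely $\log|B(n)|\asymp(\log n)^2$ for large $n$.
\item[$(4)$] If $\gamma>1$, then almost surely $n^c\le\log|B(n)|\le n^{1-c}$ for large $n$.
\end{itemize}
\end{theo}

In case (1), $Q\ge1$ is the unique solution of $W(n,n^Q)=n^Q$. Also, $L(n,n^Q)=(n,n^{w_1},\dots,n^{w_k})$ with $w_i=\max\{1,Q/\alpha_i\}$.

\section{Upper bounds on volume growth}\label{sec-up}

\subsection{A general approach}\label{sec-gen}

For a symmetric set $E\subset G$, let $D_E$ and $B_E(n)$ refer to the subgraph formed by the edges with increments in $E$. For $\lambda>0$, set
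$$F_E(\lambda)=\sum_{x\in G}\Ee\,e^{-\lambda D_E(o,x)}=(1-e^{-\lambda})\sum_{j\ge0}e^{-\lambda j}\,\Ee|B_E(j)|,$$
and $F=F_G$. Clearly
\begin{equation}\label{laplace}
\Ee|B(j)|\le e^{\lambda j}F(\lambda).
\end{equation}
Put $\lambda_0=\log(2p(G))>1/2$. Counting paths gives $F(\lambda_0)\le2$.

For a path $\pi$, let $|\pi|$ be its number of edges and $N_E(\pi)$ its number of increments outside $E$. Define
$$Z(E,\lambda)=\sup_\pi\,\big(N_E(\pi)-\lambda|\pi|\big)\ge0,$$
where $\pi$ runs over the self-avoiding paths from $o$ in the random graph. Say that $(E,\lambda)$ is \emph{good} if $p(G\setminus E)F_E(\lambda)\le1/6$.

The following lemma cuts paths at their long edges and applies the BK inequality \cite{BK}. Decompositions of this kind are used in \cite{Tr,Bi2,CD}.

\begin{lem}\label{lem-BK}
If $(E,\lambda)$ is good, then $F(\lambda)\le2F_E(\lambda)$ and $\Ee\,e^{Z(E,\lambda)}\le2$.
\end{lem}

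\begin{proof}
A self-avoiding path from $o$ with $N_E=r$ has the form
$$\pi_0,\{x_1,y_1\},\pi_1,\dots,\{x_r,y_r\},\pi_r,$$
where $x_a^{-1}y_a\notin E$, and $\pi_a$ joins $y_a$ to $x_{a+1}$ using increments in $E$. Here $y_0=o$. Fix all the $x_a,y_a$. Let $Y$ be the maximum of $e^{-\lambda\sum|\pi_a|}$ over such paths in the random graph, with $Y=0$ if there are none.

Let $\tau_0,\dots,\tau_r$ be exponential variables of rate $\lambda$, independent of each other and of the graph. Given the graph, the probability that there is such a path with $|\pi_a|\le\tau_a$ for all $a$ is at least $Y$. Given the $\tau_a$, the existence of such a path implies the disjoint occurrence of $2r+1$ increasing events. By the BK inequality,
$$\Ee Y\le\prod_{a=1}^rp(x_a^{-1}y_a)\prod_{a=0}^r\Ee\,e^{-\lambda D_E(y_a,x_{a+1})}.$$
Summing over the vertices and over $r$ gives $F(\lambda)\le F_E(\lambda)\sum_r6^{-r}$.

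In the definition of $Z$, it suffices to consider paths for which $\pi_r$ is trivial. The same estimate then gives $\Ee\,e^Z\le\sum_r(e/6)^r\le2$.
\end{proof}

\begin{lem}\label{lem-inter}
Let $a\ge0$, $\kappa>1$ and $0\le\theta<1/\kappa$. If $\Ee|B_E(j)|\le M(1+\lambda j)^a$ for all $j$, then
$$F_E(\lambda)\le C\,F(\kappa\lambda)^\theta M^{1-\theta},$$
where $C$ depends only on $a,\kappa,\theta$.
\end{lem}

\begin{proof}
Take a geometric mean of the hypothesis and of \eqref{laplace}:
$$\Ee|B_E(j)|\le F(\kappa\lambda)^\theta M^{1-\theta}e^{\theta\kappa\lambda j}(1+\lambda j)^a.$$
The sum $(1-e^{-\lambda})\sum_je^{-(1-\theta\kappa)\lambda j}(1+\lambda j)^a$ is bounded uniformly in $\lambda$.
\end{proof}

We apply these lemmas to sets $E_0\subset E_1\subset\cdots$ and to $\lambda_t=\lambda_0\kappa^{-t}$, with $1<\kappa\le2$. Suppose that $(E_s,\lambda_s)$ is good for all $s<t$. Put $E_{-1}=\emptyset$, $Z_0=0$ and $Z_s=Z(E_{s-1},\lambda_{s-1})$ for $s\ge1$. On any self-avoiding path from $o$ in the random graph with at most $j$ edges,
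\begin{equation}\label{count}
\#\{\text{increments in }E_s\setminus E_{s-1}\}\le2\kappa^{t-s}\lambda_tj+Z_s,\qquad0\le s\le t.
\end{equation}
By Lemma \ref{lem-BK} and convexity,
\begin{equation}\label{convex}
\Ee\exp\Big(\sum_{s\le t}c_sZ_s\Big)\le2\qquad\text{whenever }c_s\ge0,\ \ \sum_sc_s\le1.
\end{equation}

\subsection{Application to adapted chains}

\begin{pro}\label{pro-suff}
If there is an adapted chain, then $\Ee|B(n)|\le Cn^C$ for $n\ge1$.
\end{pro}

\begin{proof}
We first select scales of controlled growth, as in the rising sun lemma. Choose $a>0$ with $|P_j|\le2^{a(j+1)/2}$ for all $j$. Then
$$b_j:=\log_2|P_j|-aj\le a(1-j)/2.$$
Let $j_0<j_1<\cdots$ be the indices $j$ such that $b_i\le b_j$ for all $i\ge j$. We have $b_{j_0}\ge b_0\ge0$ and $b_{j_{l+1}}=\max_{i>j_l}b_i\ge b_{j_l}-a$. Hence $b_{j_l}\ge-al$, and so $j_l\le2l+1$.

Let $h\ge2$ be an integer to be chosen, and set $E_t=P_{j_{h(t+1)}}$. Then $E_t^{2^h}\subset E_{t+1}$, and $|E_t|$ grows at most exponentially in $t$. By Lemma \ref{lem-elem}(a) and the choice of the $j_l$,
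$$|E_0|\ge2^h/3,\qquad|E_{t+1}|\ge2^h|E_t|/3,\qquad|E_t^R|\le(2R)^a|E_t|\quad(R\ge1).$$
Take $\kappa=3/2$ and $\eps=1/(6C)$, where $C\ge1$ is the constant in \eqref{chain}. We claim that, if $h$ is large, then
\begin{equation}\label{claim1}
F_{E_t}(\lambda_t)\le\eps|E_t|\qquad\text{for all }t.
\end{equation}
Note that \eqref{claim1} makes $(E_t,\lambda_t)$ good, and then $F(\lambda_t)\le|E_t|$.

For $t=0$, the claim follows from $F(\lambda_0)\le2$. Assume it for all $s<t$. By \eqref{count} and Lemma \ref{lem-elem}(b), $B_{E_t}(j)\subset E_t^{2\lfloor w\rfloor+2}$, where
$$w=\sum_{s\le t}2^{s-t}\big(2\kappa^{t-s}\lambda_tj+Z_s\big)\le8\lambda_tj+2\sum_{s\le t}2^{s-t-1}Z_s.$$
By \eqref{convex}, $\Ee|B_{E_t}(j)|\le C_1(1+\lambda_tj)^a|E_t|$. Lemma \ref{lem-inter} with $\theta=1/2$ now gives
$$F_{E_t}(\lambda_t)\le C_2\big(|E_{t-1}|\,|E_t|\big)^{1/2}\le C_2(3\cdot2^{-h})^{1/2}|E_t|.$$
The constants $C_1,C_2$ depend only on $a$. This proves \eqref{claim1} for large $h$. Finally, apply \eqref{laplace} with the least $t$ such that $\kappa^t\ge n$.
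\end{proof}

\subsection{Application to long edges along subgroups}

We prove the upper bounds in Theorem \ref{th-sub}. For $u\ge1$, let
$$E(u)=S\cup\bigcup_{i=1}^k\{g\in H_i:|g|_i^{\alpha_i}\le u\}.$$
Summing \eqref{kernel} over dyadic annuli gives $p(G\setminus E(u))\le C/u$. Fix $\eps\le1/2$ such that $F_{E(u)}(\lambda)\le\eps u$ implies that $(E(u),\lambda)$ is good.

Given $\kappa\in(1,2]$ and a non-decreasing sequence $u_t\ge2/\eps$, put $E_t=E(u_t)$ and $n_t=\kappa^t$. In each case we shall choose $u_t$ so that
\begin{equation}\label{claim2}
F_{E_t}(\lambda_t)\le\eps u_t\qquad\text{for all }t.
\end{equation}
Then $F(\lambda_t)\le u_t$, and therefore
\begin{equation}\label{concl}
\Ee|B(n)|\le u_t\,e^{\lambda_0n/n_t}\qquad\text{for all }n,t.
\end{equation}

Inequality \eqref{claim2} holds for $t=0$. Assume it for all $s<t$, and define
$$L^{(t)}_0=n_t,\qquad L^{(t)}_i=\sum_{s\le t}\kappa^{t-s}u_s^{1/\alpha_i}\quad(1\le i\le k).$$
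Consider a self-avoiding path from $o$ with at most $j$ edges and with increments in $E_t$. Assign each increment $y\in E_s\setminus E_{s-1}$ outside $S$ to an index $i$ with $|y|_i\le u_s^{1/\alpha_i}$. By \eqref{count},
$$\Sigma_i\le L_i^{(t)}\big(2\lambda_tj+Z^{(i)}\big),\qquad Z^{(i)}=\sum_{s\le t}\frac{u_s^{1/\alpha_i}}{L_i^{(t)}}Z_s.$$
Set $Z=\max_iZ^{(i)}$. By Lemma \ref{lem-path} and \eqref{convex},
\begin{equation}\label{confine}
B_{E_t}(j)\subset\Pi\big(C(1+\lambda_tj+Z)L^{(t)}\big)U,\qquad\Ee\,e^Z\le2k.
\end{equation}
Proposition \ref{pro-vol}(b) and Lemma \ref{lem-inter} give, for $0\le\theta<1/\kappa$,
\begin{equation}\label{step}
F_{E_t}(\lambda_t)\le C\,u_{t-1}^\theta\Big(\max_{\mathcal M}(L^{(t)})^m\Big)^{1-\theta}.
\end{equation}
The constants here do not depend on $t$ or on the sequence $(u_s)$. Below, $A$ is a large parameter, and the constants $C$ in the induction do not depend on it.

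\medskip\noindent\emph{Case} (1). Let $\delta=1$ if some $\alpha_i$ equals $Q$, and $\delta=0$ otherwise. Take
$$\kappa=2,\qquad\theta=0,\qquad u_t=A(1+t)^bn_t^Q,\qquad b=\delta\bar m/(1-\gamma).$$
Summing a geometric series gives $L_i^{(t)}\le C(1+t)^\delta\big(A(1+t)^b\big)^{1/\alpha_i}n_t^{w_i}$. By \eqref{relabel}, the right side of \eqref{step} is at most
$$C(1+t)^{\delta\bar m}\big(A(1+t)^b\big)^\gamma\,W(n_t,n_t^Q)=CA^{\gamma-1}u_t.$$
So \eqref{claim2} holds for large $A$. By \eqref{concl}, $\Ee|B(n)|\le Cn^Q(\log n)^b$ for $n\ge2$.

Now fix $A$, suppose $\delta=0$, and choose $t$ with $\sqrt K\,n\le n_t<2\sqrt K\,n$. Edges with increments outside $E_t$ are independent of $B_{E_t}(n)$. Hence
$$\Pp\big(B(n)\ne B_{E_t}(n)\big)\le\Ee|B(n)|\;p(G\setminus E_t)\le CK^{-Q/2}.$$
Since all $w_i\ge1$, \eqref{confine} gives $B_{E_t}(n)\subset\mathcal K\big(C(1+Z)\sqrt K\,n\big)$. This proves the outer inclusion in \eqref{sandwich}.

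\medskip
In the remaining cases we shall have $u_t/u_{t-1}\ge A$. For large $A$ this gives $L_i^{(t)}\le2u_t^{1/\alpha_i}$, so the maximum in \eqref{step} is at most $CW(n_t,u_t)$.

\medskip\noindent\emph{Case} (2). Here $W(n,u)\le u$ as soon as $u\ge n^{Q_0}$, for a suitable $Q_0$. Take $\kappa=2$, $\theta=1/3$ and $u_t=A^{t+1}$. The right side of \eqref{step} is at most $CA^{-1/3}u_t$. So \eqref{claim2} holds, and $\Ee|B(n)|\le Cn^C$.

\medskip\noindent\emph{Case} (3). Here $W(n,u)\le n^{\bar m}u$. Take $\kappa=2$, $\theta=1/3$ and $u_t=A^{(t+1)^2}$. The right side of \eqref{step} is at most $CA^{-(2t+1)/3}2^{\bar mt}u_t$. So \eqref{claim2} holds, and $\log\Ee|B(n)|\le C(\log n)^2$ for $n\ge2$.

\medskip\noindent\emph{Case} (4). Here $W(n,u)\le n^{\bar m}u^\gamma$. Take $\theta=1-1/(4\gamma)$, any $\kappa\in(1,1/\theta)$, and $u_t=A^{2^t}$. The right side of \eqref{step} is at most $Cn_t^{\bar m}u_t^{3/4}$, so \eqref{claim2} holds. Choosing $(2\kappa)^t\asymp n$ in \eqref{concl} gives $\log\Ee|B(n)|\le Cn^{\log2/\log(2\kappa)}$.

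\medskip
By Markov's inequality and the Borel--Cantelli lemma, almost surely $|B(2^t)|\le t^2\,\Ee|B(2^t)|$ for large $t$. The almost sure upper bounds follow.

\section{Construction of an adapted geometry}\label{sec-nec}

For a neighborhood $P$, define its \emph{cost} by
$$T(P)=\max_{g\in P}\Ee D_P(o,g)\in[1,\infty).$$
By invariance and the triangle inequality, $T(P^R)\le RT(P)$.

The next proposition is the main step. It enlarges $P$ so as to contain all but $O(1/|P|)$ of the kernel. The cost increases only by a power of the logarithm of the gain in volume.

\begin{pro}\label{pro-absorb}
There is an absolute constant $K$ with the following property. If $G$ has polynomial growth and $P$ is a neighborhood, then there is a neighborhood $P'\supset P^2$ such that
$$|P|\,p(G\setminus P')\le K,\qquad T(P')\le K\Big(1+\log\frac{|P'|}{|P|}\Big)^{10}T(P).$$
\end{pro}

Fix $P$. In what follows, $A$ denotes a finite symmetric subset of $G\setminus P$, and $R$ ranges over $1,2,4,8,\dots$. Let $R(A)$ be the least such $R$ for which
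$$|(P\cup A)^n|\le|P|\exp(n^{1/4})\qquad\text{for all integers }n\ge R.$$
It is finite because $G$ has polynomial growth, and it is non-decreasing in $A$.

Let $\Gamma(A,R)$ be the random graph on $G$ defined as follows. It contains all edges with increments in $P^R$. In addition, it contains each pair $\{x,xy\}$ with $y\in A$, independently, with probability $1-e^{-\nu(y)}$, where
$$\nu(y)=\tfrac1{20}R^{-1/3}p(y).$$
We call $\nu(y)$ the intensity at $y$. Write $d$ for the distance in $\Gamma(A,R)$, and set
$$\Lambda(x)=\sum_{z\in G}e^{-d(x,z)},\qquad\Phi_R(A)=\Ee\log\Lambda(o),\qquad k_R=\lceil10R^{1/3}\rceil.$$
The function $\Phi_R$ is non-decreasing in $A$. Say that $y\in A$ is \emph{$(A,R)$-remote} if
$$\Pp\big(d(o,y)>2k_R+1\big)\ge1/2.$$

\begin{lem}\label{lem-pot}
Let $R\ge R(A)$. Then
$$-1\le\Phi_R(A)-\log|P|\le R^{1/3}+1.$$
If $y$ is $(A,R)$-remote, then, for an absolute constant $c>0$,
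$$\Phi_R(A)-\Phi_R(A\setminus\{y,y^{-1}\})\ge c\,R^{2/3}|P|\,p(y).$$
\end{lem}

\begin{proof}
A $d$-ball of radius $n\ge1$ lies in a translate of $(P\cup A)^{Rn}$. By Young's inequality, it has at most $|P|\exp(R^{1/3}+n/4)$ elements. So in every configuration, and for every integer $k\ge0$,
$$\sum_{z:\,d(x,z)>k}e^{-d(x,z)}\le|P|\exp(R^{1/3}-3k/4).$$
Also $\Lambda(x)\ge|P|/e$. Taking $k=0$ gives the first assertion. Taking $k=k_R$ gives
\begin{equation}\label{conc}
\sum_{z:\,d(x,z)\le k_R}e^{-d(x,z)}\ge0.995\,\Lambda(x).
\end{equation}

For the second assertion we use a Russo-type argument. Let $\phi(\sigma)$ be the value of $\Ee\log\Lambda(o)$ when the intensity at $y$ and $y^{-1}$ is changed to $\sigma\in[0,\nu(y)]$. We must bound $\phi(\nu(y))-\phi(0)$ from below. Fix $\sigma<\nu(y)$ and work with this intensity. Consider the events
$$\mathcal A(x,y)=\{d(x,xy)>2k_R+1,\ \Lambda(xy)\ge\Lambda(x)\}.$$
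By invariance, remoteness and monotonicity in $\sigma$,
$$\Pp(\mathcal A(o,y))+\Pp(\mathcal A(o,y^{-1}))\ge\Pp\big(d(o,y)>2k_R+1\big)\ge1/2.$$
Exchanging $y$ and $y^{-1}$ if necessary, we may assume that $\Pp(\mathcal A(x,y))\ge1/4$ for all $x$.

Let $x\in P^R$, so that $d(o,x)\le1$, and suppose that $\mathcal A(x,y)$ occurs. The balls of radius $k_R$ around $o$ and $xy$ are then disjoint, and $\Lambda(xy)\ge\Lambda(x)\ge\Lambda(o)/e$. Adding the edge $\{x,xy\}$ brings $xy$ within distance $2$ of $o$. By \eqref{conc}, the new value of $\Lambda(o)$ is at least
$$0.995\big(\Lambda(o)+e^{-2}\Lambda(xy)\big)\ge0.995\,(1+e^{-3})\Lambda(o)\ge e^{0.04}\Lambda(o).$$

There are at least $|P^R|/2$ distinct pairs $\{x,xy\}$ with $x\in P^R$. Raising $\sigma$ by $h$ adds each of them independently with probability $1-e^{-h}$, and adding edges never decreases $\Lambda(o)$. The probability that a given one of these pairs is added, and no other among them, is $h+o(h)$. Therefore
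$$\liminf_{h\downarrow0}\frac{\phi(\sigma+h)-\phi(\sigma)}h\ge\frac{|P^R|}2\cdot\frac14\cdot0.04\ge\frac{R|P|}{600},$$
by Lemma \ref{lem-elem}(a). Since $\phi$ is non-decreasing, it follows that $\phi(\nu(y))-\phi(0)\ge R|P|\nu(y)/600$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-absorb}]
All constants in this proof are absolute.

(1) \emph{Removing the remote increments.} Start with a set $A$ so large that $p(G\setminus(P\cup A))\le1/|P|$. As long as the current set $A$ contains an element $y$ that is $(A,R)$-remote for some $R\ge R(A)$, delete $y$ and $y^{-1}$ from $A$, and charge this deletion to $R$. The process stops because $A$ is finite.

Fix $R$. Once $R\ge R(A)$ holds, it holds for the rest of the process. From then on, $\Phi_R(A)$ is non-increasing and stays in an interval of length at most $3R^{1/3}$. By Lemma \ref{lem-pot}, the total $p$-mass charged to $R$ is at most $CR^{-1/3}/|P|$. These bounds are summable over the powers of two. So the final set $A$, which may be empty, satisfies
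\begin{equation}\label{mass}
|P|\,p(G\setminus(P\cup A))\le C.
\end{equation}
Put $R_*=R(A)$. No element of $A$ is $(A,R)$-remote for any $R\ge R_*$.

(2) \emph{The cost of the remaining increments.} We use sprinkling. For each $R$, take $\lceil R^{1/6}\rceil$ copies of $\Gamma(A,R)$, all copies being independent. The total intensity at $y\in A$ is at most
$$\frac{p(y)}{10}\sum_{j\ge0}2^{-j/6}\le p(y).$$
So we can couple the random edges of all the copies to lie among the percolation edges with increments in $A$. Since $A\cap P=\emptyset$, we can do so independently of the percolation edges with increments in $P$.

Fix $y\in A$. Let $\mathcal R$ be the least $R\ge R_*$ such that $d(o,y)\le2k_R+1$ in one of the copies of $\Gamma(A,R)$. By (1),
$$\Pp(\mathcal R>R)\le2^{-R^{1/6}}\quad(R\ge R_*),\qquad\text{so}\qquad\Ee\,\mathcal R^{4/3}\le CR_*^{4/3}.$$
Condition on the copies, and choose in one of them a path from $o$ to $y$ with at most $2k_{\mathcal R}+1\le23\mathcal R^{1/3}$ steps. Each step is either a percolation edge with increment in $A$, or has its increment in $P^{\mathcal R}$. In the second case, the conditional mean of the $D_P$-distance between its endpoints is at most $\mathcal RT(P)$. Hence $\Ee D_{P\cup A}(o,y)\le CR_*^{4/3}T(P)$, and so
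$$T(P\cup A)\le CR_*^{4/3}T(P).$$

(3) \emph{Conclusion.} Let $P'=(P\cup A)^{2R_*}$. Then $P'\supset P^2$ and $T(P')\le CR_*^{7/3}T(P)$. The first inequality of the proposition follows from \eqref{mass}. If $R_*\ge2$, the minimality of $R_*$ gives an integer $n\in[R_*/2,R_*)$ with $|(P\cup A)^n|>|P|\exp(n^{1/4})$. So in all cases
$$R_*\le2\big(1+\log(|P'|/|P|)\big)^4.$$
This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Proposition \ref{pro-suff} shows that $(d)$ implies $(a)$. By Markov's inequality and the Borel--Cantelli lemma, $(a)$ implies that the event in $(b)$ has probability one.

Assume $(b)$. There are $C$ and $\delta>0$ such that, with probability at least $\delta$, $|B(n)|\le Cn^C$ for all $n\ge1$. Let $X$ be a finite set on which $\Ee D(o,\cdot)\le n$. By two applications of Markov's inequality, $B(4n/\delta)$ contains at least half of $X$ with probability at least $1-\delta/2$. The two events intersect, so $|X|\le2C(4n/\delta)^C$. This is $(c)$.

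Assume $(c)$. Since $D$ is bounded by the word distance, $G$ has polynomial growth. Moreover, $|P|\le CT(P)^C$ for every neighborhood $P$. Start from $Y_0=S\cup\{o\}$, whose cost is $1$, and define $Y_{t+1}=Y_t'$ by Proposition \ref{pro-absorb}. Put $\delta_t=\log(|Y_{t+1}|/|Y_t|)$. Then
$$\sum_{s<t}\delta_s\le\log|Y_t|\le\log C+C\sum_{s<t}\big(\log K+10\log(1+\delta_s)\big).$$
We have $10C\log(1+\delta)\le\delta/2+C'$ for all $\delta\ge0$. Therefore $\sum_{s<t}\delta_s\le C_1t$ for all $t\ge1$.

In particular, at least half of the indices $s<t$ satisfy $\delta_s\le2C_1$. List the indices with this property as $s_0<s_1<\cdots$, so that $s_t\le2t+1$. Set $P_t=Y_{s_t+1}$. Then $P_t^2\subset P_{t+1}$ and $|P_t|\le|Y_0|e^{C_1(2t+2)}$. Finally,
$$|P_t|\,p(G\setminus P_t)\le e^{2C_1}|Y_{s_t}|\,p(G\setminus Y_{s_t+1})\le e^{2C_1}K.$$
So $(P_t)$ is an adapted chain, and $(d)$ holds.
\end{proof}

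\section{Lower bounds for long edges along subgroups}\label{sec-low}

We return to the setting of Section \ref{sec-prog}. By \eqref{kernel}, the percolation graph can be coupled to contain the Cayley graph of $S$ together with independent graphs $\omega_1,\dots,\omega_k$. In $\omega_i$, the pairs $\{x,xh\}$ with $h\in N_i\setminus\{o\}$ are present independently with probability $c|h|_{S_i}^{-d_i-\alpha_i}$.

Let $D^L\ge D$ be the distance that uses only the Cayley graph and, for each $i$, the edges of $\omega_i$ whose increments have $S_i$-length at most $2L_i$. For $q\ge1$, set
$$T_q(n,v)=\max_{g\in\Pi(n,v)}\big\|D^{L(n,v)}(o,g)\big\|_{L^q(\Pp)}.$$
As in the hierarchical construction of \cite{Bi1}, we cross a large gap by one long edge and repair the two ends at a smaller scale.

\begin{pro}\label{pro-rec}
There are constants $K\ge1$ and $b$, and for each $q$ a constant $C_q$, such that the following holds. If $n_*\le n'\le n$, $1\le v'\le v$ and
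\begin{equation}\label{rich}
W(n,v)\ge C_q\Big(\frac{nv}{n'v'}\Big)^bv,
\end{equation}
then $T_q(n,v)\le K\big(T_q(n',v')+n\big)$.
\end{pro}

\begin{proof}
Write $L=L(n,v)$, $L'=L(n',v')$, $X=\Pi(L')$ and $T=T_q(n',v')$. Let $\rho=\max_iL_i/L_i'$, which is bounded by a fixed power of $nv/(n'v')$. By Proposition \ref{pro-vol}(a), it suffices to show that
$$\|D^L(o,h)\|_{L^q}\le C(T+n)\qquad\text{for }h=x^z,\quad x\in\Xi_i,\quad|z|\le L_i,$$
with $C$ independent of $q$. If $L_i=n$, the Cayley graph gives this bound.

Assume therefore that $i\ge1$ and $L_i=v^{1/\alpha_i}$. Write $h=u\tilde hu^{-1}$ with $u\in U$, $\tilde h\in N_i$ and $|\tilde h|_{S_i}\le L_i$. If $|\tilde h|_{S_i}\le3L_i'$, then $h\in X^6$ and we are done. So assume $|\tilde h|_{S_i}>3L_i'$.

Let $Y=hXh^{-1}$ and $A=X^2\cap Y^2$. We use a standard product set inequality. If $x_1y_1=x_2y_2$ with $x_j\in X$ and $y_j\in Y$, then $x_2^{-1}x_1=y_2y_1^{-1}\in A$. Hence $|X||Y|\le|XY||A|$. Since $XY\subset\Pi(4L)$, Proposition \ref{pro-vol}(b) and \eqref{relabel} give
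$$|A|\ge c\rho^{-2\bar m}W(n,v).$$

Consider the pairs
$$\{gu,\ gu\tilde hy\},\qquad g\in A,\quad y\in N_i,\quad|y|_{S_i}\le L_i'.$$
Their increments have $S_i$-length in $(2L_i',2L_i]$. So the corresponding edges of $\omega_i$ are allowed in $D^L$, and they are independent of $D^{L'}$. There are at least $c|A|(L_i')^{d_i}$ distinct such pairs, and each is present with probability at least $cL_i^{-d_i}/v$. The expected number present is therefore at least $c\rho^{-2\bar m-d_i}W(n,v)/v$. For suitable $b$ and $C_q$, \eqref{rich} makes this at least $q\rho$. So the probability that none is present is at most $e^{-q\rho}\le\rho^{-q}$.

Condition on these edges. If one is present, choose one and travel along
$$o\to g\to gu\to gu\tilde hy=gh(uyu^{-1})u\to gh(uyu^{-1})\to gh\to h.$$
The successive increments are an element of $X^2$, the element $u$, the chosen edge, the element $u^{-1}$, an element of $X$, and $h^{-1}g^{-1}h\in X^2$. The conditional $L^q$ norm of the distance is thus at most $5T+C$.

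If none is present, write $h$ as a product of at most $3\rho$ elements of $X$. This case contributes at most $3\rho T\cdot\rho^{-1}$ to the $L^q$ norm. Altogether, $\|D^L(o,h)\|_{L^q}\le8T+C$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-sub}]
Now put $n_t=(2K)^tn_*$. Suppose that a non-decreasing sequence $v_t\ge1$ satisfies
\begin{equation}\label{seq}
W(n_t,v_t)\ge C_q\,(2Kv_t/v_{t-1})^b\,v_t\qquad\text{for all large }t.
\end{equation}
By Proposition \ref{pro-rec}, the numbers $a_t=T_q(n_t,v_t)/n_t$ then satisfy $a_t\le a_{t-1}/2+K$ for large $t$. Hence
\begin{equation}\label{linear}
T_q(n_t,v_t)\le Cn_t.
\end{equation}
We obtain \eqref{seq} with the following choices, where $\eta>0$ is small and may depend on $q$.
\begin{itemize}
\item In case (1), take $v_t=1\vee\eta n_t^Q$. If $m$ attains the maximum that defines $Q$, then $W(n_t,v_t)\ge\eta^{\gamma(m)-1}v_t$ for large $t$. Also $v_t/v_{t-1}\le(2K)^Q$ and $\gamma(m)<1$.
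\item In case (3), take $v_t=\exp(\eta t^2)$. Then $W(n_t,v_t)\ge n_tv_t$ and $v_t/v_{t-1}\le e^{2\eta t}$.
\item In case (4), take $v_t=\exp((1+\eta)^t)$. Then $W(n_t,v_t)\ge v_t^\gamma$ and $v_t/v_{t-1}\le v_t^\eta$.
\end{itemize}
In each case, $|\Pi(n_t,v_t)|\ge cv_t$ for large $t$. By \eqref{linear} and Markov's inequality,
$$\Pp\big(|B(n)|<\tfrac12|\Pi(n_t,v_t)|\big)\le Cn_t/n.$$
Taking $n$ to be a large multiple of $n_t$ gives $\Ee|B(n)|\ge cn^Q$ in case (1). Taking $n=t^2n_t$ and using the Borel--Cantelli lemma gives the almost sure lower bounds in cases (1), (3) and (4).

It remains to prove the inner inclusion in \eqref{sandwich}, which we do by chaining. Fix $q>Q$ and let $\Pi_j=\Pi(2^j,2^{jQ})$. We have $\Pi_j^2\subset\Pi_{j+1}$, because all $w_i\ge1$. Moreover, $|\Pi_j|\asymp2^{jQ}$, and \eqref{linear} gives
$$\|D(o,g)\|_{L^q}\le C2^j\qquad\text{for }g\in\Pi_j.$$
For $0\le j\le J$, choose a maximal set $X_j\subset\Pi_J$ such that the translates $x\Pi_j$, $x\in X_j$, are disjoint. Then $|X_j|\le C2^{(J-j)Q}$ and $\Pi_J\subset X_j\Pi_{j+1}$.

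Link each point of $X_{j-1}$ to a point of $X_j$ by an increment in $\Pi_{j+1}$, and link each point of $X_J$ to $o$. Every point of $\Pi_JU$ is within bounded word distance of $X_0$. Bounding each maximum by an $\ell^q$ sum, we get
$$\Big\|\max_{g\in\Pi_JU}D(o,g)\Big\|_{L^q}\le C\sum_{j=0}^J2^j\,2^{(J-j)Q/q}\le C2^J.$$
Markov's inequality completes the proof.
\end{proof}

\begin{exa}[Proof of Theorem \ref{th-axes}]
Take $N=\Z^d$, $H_i=\Z e_i$ and $\Xi_0=S$. A frame contains one letter for each coordinate direction. Its weight is determined by the set $I\subset\{1,\dots,k\}$ of directions whose letter has non-zero type. We have $m_0=d-|I|$ and $\gamma(m)=\sum_{i\in I}1/\alpha_i$. So the four cases of Theorem \ref{th-sub} are those of Theorem \ref{th-axes}. The equation $W(n,n^Q)=n^Q$ reads $Q=\sum_iw_i$. The set $\mathcal K(n)$ is comparable to the box with sides $n^{w_i}$, so \eqref{sandwich} gives the assertion on distances.
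\end{exa}

\begin{exa}[Heisenberg group]
Let $G=\langle x,y\rangle$ be the discrete Heisenberg group, whose growth degree is $4$. Let $k=1$ and $H_1=\langle x\rangle$. Then $\mathcal M=\{(4,0),(3,1),(2,2)\}$ and $\gamma=2/\alpha$. The growth exponent is $4$ for $\alpha\ge4$, and $2\alpha/(\alpha-2)$ for $2<\alpha<4$. At $\alpha=2$ we have $\log|B(n)|\asymp(\log n)^2$. If instead $H_1$ is the center, then $\gamma=1/\alpha$, and the exponent is $\max\{4,2\alpha/(\alpha-1)\}$ for $\alpha>1$.
\end{exa}

\begin{exa}[Finite extensions]
Let $N=\Z^2$, $H_1=\Z e_1$ and $1<\alpha<2$. In $G=\Z^2\times\Z/4\Z$, the growth is polynomial with exponent $\alpha/(\alpha-1)$. Now take $G=\Z^2\rtimes\Z/4\Z$, with the finite group acting by quarter turns. Then $\Xi_1$ contains both $e_1$ and $e_2$, so $\gamma=2/\alpha>1$ and the growth is stretched exponential. The same law of long edges thus gives different phases on two commensurable groups.
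\end{exa}

\end{document}
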